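\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Optimal dimension-free estimates for Dunkl Riesz transforms]{Optimal dependence on the multiplicity in dimension-free estimates for vectors of Dunkl Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

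\begin{abstract}
We prove that the $L^p$-norm of the vector of Dunkl Riesz transforms is at most $C(p^*-1)\sqrt K/\log K$, where $K$ bounds the sum of the multiplicities, and that this function of $K$ is optimal. For $p\ge2$ we obtain the bound $C(p+\sqrt p\log K)$, which is optimal for $p\ge\sqrt{\log K}$. The dependence on $K$ disappears if functions are measured by their quadratic means over the orbits of the reflection group.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a root system in $\R^N$, let $G$ be the group generated by the reflections $\sigma_\alpha$, $\alpha\in R$, and let $k\ge0$ be a $G$-invariant function on $R$. Dunkl \cite{D} attached to these data the commuting operators
\[
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},\qquad 1\le j\le N.
\]
They are skew-symmetric with respect to $dw=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{k(\alpha)}dx$, and $\Delta_k=\sum_jT_j^2$ is called the Dunkl Laplacian.

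\begin{definition}
The \emph{Riesz transforms} and their \emph{vector} are
\[
R_jf=-T_j(-\Delta_k)^{-1/2}f,\qquad \cR f=\Big(\sum_{j=1}^N|R_jf|^2\Big)^{1/2}.
\]
We write $\|\cR\|_p$ for the norm of $\cR$ on $L^p(dw)$. Throughout, $1<p<\infty$, $q=p/(p-1)$, and $p^*=\max(p,q)$.
\end{definition}

These operators go back to \cite{TX}, and $\|\cR\|_p<\infty$ by \cite{AS}. For $k\equiv0$, Stein \cite{St2} bounded $\|\cR\|_p$ independently of $N$, and $\|\cR\|_p\le2(p^*-1)$ by \cite{BW}. The first dimension-free estimate for general $k$ is due to Hejna.

\begin{theorem}[{\cite{H}}]\label{teo:H}
We have
\begin{equation}\label{eq:H}
\|\cR\|_p\le144(p^*-1)\Big(\sum_{\alpha\in R}k(\alpha)+2^7\Big).
\end{equation}
On $G$-invariant functions the last factor can be omitted.
\end{theorem}

Two later results are closest to ours.
\begin{itemize}
\item D'Emilio and Wick \cite{DW} proved $\|\cR\|_p\le2(p-1)\Theta$ for $p\ge2$, where $\Theta^2=\|I+\frac12\sum_{\alpha\in R}k(\alpha)\,\alpha\otimes\alpha\|\le1+\sum_{\alpha\in R}k(\alpha)$. For invariant functions they obtained $2(p^*-1)$ for all $p$.
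\item Mukherjee \cite{M} proved $\|\cR\|_p\le C_p(M_k+2)^{2/p-1}$ for $p\le2$, where $M_k$ is the number of positive roots with $k(\alpha)>0$.
\end{itemize}

Our main goal is to find the best possible last factor in \eqref{eq:H}. For $K\ge3$ put
\[
\cN_p(K)=\sup\Big\{\|\cR\|_p:\ \sum_{\alpha\in R}k(\alpha)\le K\Big\},
\]
where the supremum runs over all dimensions, root systems, and multiplicities. The letters $c,C$ always denote positive \emph{absolute} constants.

\begin{theorem}\label{teo:main}
For all $K\ge3$,
\[
c\,\frac{\sqrt K}{\log K}\le\sup_{1<p<\infty}\frac{\cN_p(K)}{p^*-1}\le C\,\frac{\sqrt K}{\log K}.
\]
\end{theorem}

This follows from two more precise statements.

\begin{theorem}\label{teo:small}
For $1<p\le2$ and $K\ge3$,
\[
cK^{\frac1p-\frac12}\le\cN_p(K)\le CK^{\frac1p-\frac12}\Big(1+\frac q{\log K}\Big).
\]
\end{theorem}

\begin{theorem}\label{teo:large}
For $2\le p<\infty$ and $K\ge3$,
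\[
c\big(p+\sqrt p\,\min(p^2,\log K)\big)\le\cN_p(K)\le C\big(p+\sqrt p\,\log K\big).
\]
\end{theorem}

Thus $\cN_p(K)$ is determined up to absolute constants when $1+1/\log K\le p\le2$ and when $p\ge\max(2,\sqrt{\log K})$. Moreover, no estimate $\|\cR\|_p\le Cp^\beta$ with $\beta<5/2$ holds for all $R$, $k$, and $p\ge2$. In the remaining ranges our bounds do not match. In particular, we do not decide whether $\cN_p(K)$ is bounded in $K$ for a fixed $p>2$.

Our second goal is to remove the invariance assumption from the last part of Theorem~\ref{teo:H}. Define the orbit means
\[
[f]_r(x)=\Big(\frac1{|G|}\sum_{\sigma\in G}|f(\sigma x)|^r\Big)^{1/r}.
\]
If $f$ is invariant, then $[f]_2=|f|$ and $[\cR f]_2=\cR f$.

\begin{theorem}\label{teo:orbit}
For all $N$, $R$, $k$, $1<p<\infty$, and $f\in L^p(dw)$,
\[
\big\|[\cR f]_2\big\|_{L^p(dw)}\le C(p^*-1)\big\|[f]_2\big\|_{L^p(dw)}.
\]
\end{theorem}

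Let us describe the methods. For $p\le2$ we use the obstacle decomposition of Ouyang, Spector, and Stockdale \cite{OSS}, in its Dunkl version from \cite{M}. The difficulty is that $T_j$ does not preserve supports. In \cite{M} all reflected copies of the support are discarded. We instead estimate the integral over them by counting long jumps of the Dunkl process. Having an $L^1$ estimate there, rather than a weak type estimate, is what gains the logarithm in Theorem~\ref{teo:main}.

For $p\ge2$ we apply the Bellman function argument of \cite{H} only to the reflections nearest to a given point. The others are controlled by Hardy inequalities, which we must establish for arbitrarily small multiplicities.

The lower bound for $p<2$ is an analogue of Lamberton's example on the discrete cube (see \cite{DIPV}). The lower bound for $p>2$ passes to large $k$, as in the freezing trick of Polychronakos \cite{P}. Its test function is modelled on communication protocols that compare two integers by first locating the leading block in which they differ (cf.\ \cite{MNSW}).

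\section{Basic facts from the Dunkl theory}

General references are \cite{D,R,RV}. We normalize $|\alpha|^2=2$, fix a positive subsystem $R_+$, and write $\alpha(x)=\langle\alpha,x\rangle$. A point is \emph{regular} if it lies on no wall $\alpha^\perp$. Norms and integrals on $\R^N$ refer to $dw$, and $\iint$ denotes the integral over $\R^N\times(0,\infty)$ with respect to $dw\,dt$. It suffices to prove our estimates for real-valued $f$.

We have $\nabla_k:=(T_1,\dots,T_N)=\nabla+D$, where
\[
Df=\sum_{\alpha\in R_+}k(\alpha)\frac{f-f\circ\sigma_\alpha}{\alpha(x)}\,\alpha ,
\]
and we put $\dv_kg=\sum_jT_jg_j$. With $b=\frac12\nabla\log w=\sum_{\alpha\in R_+}k(\alpha)\alpha/\alpha(x)$,
\begin{equation}\label{eq:lap}
\Delta_kf=\Delta f+2b\cdot\nabla f-2\sum_{\alpha\in R_+}k(\alpha)\frac{f-f\circ\sigma_\alpha}{\alpha(x)^2}.
\end{equation}
For every multiplicity function the mixed terms in $|b|^2$ cancel (see \cite{D}):
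\begin{equation}\label{eq:b}
|b|^2=2\sum_{\alpha\in R_+}\frac{k(\alpha)^2}{\alpha(x)^2}.
\end{equation}
The carr\'e du champ of a scalar or vector function is
\[
\Gamma(f)=|\nabla f|^2+\sum_{\alpha\in R_+}k(\alpha)\frac{|f-f\circ\sigma_\alpha|^2}{\alpha(x)^2}.
\]
Integration by parts and Plancherel's theorem for the Dunkl transform give $\|\cR f\|_2=\|f\|_2$ and
\begin{equation}\label{eq:energy}
\|\nabla_kf\|_2^2=\int\Gamma(f),\qquad\|\dv_kg\|_2^2\le\int\Gamma(g).
\end{equation}
By radial cut-off and mollification, \eqref{eq:energy} holds for locally Lipschitz $L^2$ functions for which the right-hand sides are finite.

The heat semigroup $H_s=e^{s\Delta_k}$ is a symmetric Markov semigroup. It commutes with $G$, and it acts on polynomials by the terminating exponential series. For $A=(-\Delta_k)^{1/2}$ and the Poisson semigroup $P_t=e^{-tA}$ we have
\begin{equation}\label{eq:sub}
A=\frac1{2\sqrt\pi}\int_0^\infty(I-H_s)\frac{ds}{s^{3/2}},\qquad
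P_t=\frac t{2\sqrt\pi}\int_0^\infty e^{-t^2/4s}H_s\frac{ds}{s^{3/2}}.
\end{equation}
The second formula implies
\begin{equation}\label{eq:dt}
|t\partial_tP_tg|\le CP_{t/2}|g|.
\end{equation}
The first formula and $\|u-H_su\|_p\le\min(2\|u\|_p,s\|\Delta_ku\|_p)$ give $\|Au\|_p^2\le C\|u\|_p\|\Delta_ku\|_p$. Since $\cR(Au)=|\nabla_ku|$, we get
\begin{equation}\label{eq:test}
\|\nabla_ku\|_p\le C\|\cR\|_p\,\|u\|_p^{1/2}\|\Delta_ku\|_p^{1/2},\qquad u\in C_c^\infty(\R^N).
\end{equation}

\section{Dunkl process and the proof of Theorem~\ref{teo:small}}

In this section $1<p\le2$ and $\sum_{\alpha\in R}k(\alpha)\le K$.

\subsection{Leaving a set by a jump}
Let $(X_r)_{r\ge0}$ be the Markov process with semigroup $H_r$. By \cite{GY}, its L\'evy kernel at a regular point $y$ is $\sum_{\alpha\in R_+}2k(\alpha)\alpha(y)^{-2}\delta_{\sigma_\alpha y}$. For a Borel set $\Omega$ of finite measure define
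\[
\Omega^*=\Omega\cup\Big\{\sup_{s>0}H_s\one_\Omega>\tfrac14\Big\},\qquad S(x)=\{\alpha\in R_+:\sigma_\alpha x\notin\Omega^*\}.
\]
The maximal operator of a symmetric Markov semigroup is bounded on $L^2$ by an absolute constant \cite{St1}. Hence $w(\Omega^*)\le Cw(\Omega)$.

\begin{lemma}\label{lem:jump}
For every regular $x$,
\[
\sum_{\alpha\in S(x)}\frac{k(\alpha)}{|\alpha(x)|}\le45\sqrt K\int_0^\infty H_s\one_{\Omega^c}(x)\,\frac{ds}{s^{3/2}}.
\]
\end{lemma}

\begin{proof}
Start the process at $x$, fix $s>0$, and put
\[
S_s=\{\alpha\in S(x):\alpha(x)^2\ge100Ks\},\qquad \rho=s\sum_{\alpha\in S_s}\frac{k(\alpha)}{\alpha(x)^2}\le\frac1{200}.
\]
The Dunkl Laplacian of $y\mapsto(\alpha(y)-\alpha(x))^2$ is the constant
\[
4+2\sum_{\beta\in R_+}k(\beta)\langle\alpha,\beta\rangle^2\le6K,
\]
so $\E(\alpha(X_r)-\alpha(x))^2\le6Kr$. Let $E_\alpha=\{y:|\alpha(y)-\alpha(x)|\le|\alpha(x)|/2\}$. Chebyshev's inequality gives $\mathbb P(X_r\notin E_\alpha)\le1/4$ for $\alpha\in S_s$ and $r\le s$. Since $H_r$ commutes with $\sigma_\alpha$, we also have
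\[
\E\,H_{s-r}\one_{\Omega^c}(\sigma_\alpha X_r)=H_s\one_{\Omega^c}(\sigma_\alpha x)\ge\tfrac34 .
\]

Let $Z$ be the number of $r\le s$ such that $X_{r-}\in E_\alpha$ and $X_r=\sigma_\alpha X_{r-}$ for some $\alpha\in S_s$. These jumps have intensity at most $8\rho/s$, so $\E Z(Z-1)\le64\rho^2$. By the strong Markov property and the compensation formula,
\begin{align*}
\E\big[Z\one_{\Omega^c}(X_s)\big]
&=\sum_{\alpha\in S_s}\int_0^s\E\Big[\frac{2k(\alpha)}{\alpha(X_r)^2}\one_{E_\alpha}(X_r)\,H_{s-r}\one_{\Omega^c}(\sigma_\alpha X_r)\Big]dr\\
&\ge\frac89\,\rho\Big(\frac34-\frac14\Big).
\end{align*}
As $Z\le1+Z(Z-1)$, it follows that
\[
H_s\one_{\Omega^c}(x)\ge\tfrac49\rho-64\rho^2\ge\tfrac19\rho.
\]
Now integrate against $s^{-3/2}ds$, using $\int_0^{\alpha(x)^2/(100K)}s^{-1/2}ds=|\alpha(x)|/(5\sqrt K)$.
\end{proof}

\begin{proposition}\label{prop:out}
Let $a\ge0$ belong to the $L^2$-domain of $A$. Assume that $Aa\in L^1$ and that $\Omega=\{a>0\}$ has finite measure. Then
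\[
\int_{\R^N\setminus\Omega^*}|\nabla_ka|\le C\sqrt K\,\|Aa\|_1 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:energy}, $a$ is locally in $W^{1,2}$ off the walls, so $\nabla a=0$ a.e.\ on $\Omega^c$. Thus $|\nabla_ka(x)|\le\sqrt2\sum_{\alpha\in R_+}k(\alpha)a(\sigma_\alpha x)/|\alpha(x)|$ a.e.\ on $\Omega^c$. A change of variables, Lemma~\ref{lem:jump}, and the symmetry of $H_s$ give
\[
\int_{\R^N\setminus\Omega^*}|\nabla_ka|\le\sqrt2\int a(x)\sum_{\alpha\in S(x)}\frac{k(\alpha)}{|\alpha(x)|}\,dw(x)
\le C\sqrt K\int_{\Omega^c}\int_0^\infty H_sa\,\frac{ds}{s^{3/2}}\,dw.
\]
By \eqref{eq:sub}, the last inner integral equals $-2\sqrt\pi Aa$ a.e.\ on $\Omega^c$.
\end{proof}

\subsection{Upper estimate of $\cN_p(K)$}
We use the following decomposition.

\begin{theorem}[{\cite[Theorem 1.1]{M}}]\label{teo:obs}
Let $0\le f\in L^1\cap L^2$ and $\lambda>0$. Then $f=\mu+Aa$, where $0\le\mu\le\lambda$, $\|\mu\|_1=\|f\|_1$, the function $a\ge0$ is in the $L^2$-domain of $A$, and $\lambda\,w(\{a>0\})\le\|f\|_1$.
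\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{teo:small}]
By the Riesz--Thorin theorem and $\|\cR\|_2=1$, we may assume $p\le3/2$. We may also assume $0\le f\in L^1\cap L^2$.

Fix $t>0$, and put $\lambda=\sqrt K\,t$ and $m=\int_{\{f>\lambda\}}f$. Theorem~\ref{teo:obs}, applied to $f\one_{\{f>\lambda\}}$, gives $f=g+Aa$ with $g=f\one_{\{f\le\lambda\}}+\mu$. For $\Omega=\{a>0\}$ we have
\[
\|g\|_2^2\le2\int_{\{f\le\lambda\}}f^2+2\lambda m,\qquad\|Aa\|_1\le2m,\qquad w(\Omega^*)\le Cm/\lambda.
\]
Let $\Phi_t(y)=\min\big((y-t)_+,Kt\big)$. Since $\cR f\le\cR g+|\nabla_ka|$ and $(y-t)_+\le y^2/(4t)$, Proposition~\ref{prop:out} yields
\begin{align*}
\int\Phi_t(\cR f)&\le Kt\,w(\Omega^*)+\int_{\R^N\setminus\Omega^*}|\nabla_ka|+\frac{\|g\|_2^2}{4t}\\
&\le C\sqrt K\int_{\{f>\sqrt Kt\}}f+\frac1t\int_{\{f\le\sqrt Kt\}}f^2 .
\end{align*}
Integrate against $t^{p-2}dt$. The right-hand side contributes at most
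\[
CK^{1-p/2}\Big(\frac1{p-1}+\frac1{2-p}\Big)\|f\|_p^p\le CqK^{1-p/2}\|f\|_p^p.
\]
On the left, $\Phi_t(y)\ge y/2$ for $y/K\le t\le y/2$, so
\[
\int_0^\infty\Phi_t(y)t^{p-2}dt\ge\frac{y^p}2\int_{1/K}^{1/2}\tau^{p-2}d\tau\ge c\,y^p\min(q,\log K).
\]
Hence $\|\cR f\|_p^p\le CK^{1-p/2}(1+q/\log K)\|f\|_p^p$.
\end{proof}

\subsection{Lower estimate of $\cN_p(K)$}

\begin{proof}[Proof of the lower bound in Theorem~\ref{teo:small}]
Take $N=\lfloor K/2\rfloor$, $R=\{\pm\sqrt2e_j\}_{j=1}^N$, and $k\equiv1$. Fix a nonzero $\phi\in C_c^\infty(1,2)$, and let $u(x)=\prod_j\phi(x_j)$. The measure $dw$ is a product and $\Delta_k$ is a sum of $N$ one-dimensional operators, so $\|\Delta_ku\|_p\le CN\|u\|_p$. On the orthant where only $x_j$ is negative, $|T_ju|\ge\frac12|u\circ\sigma_{e_j}|$. Therefore $\|\nabla_ku\|_p\ge\frac12N^{1/p}\|u\|_p$, and \eqref{eq:test} gives $\|\cR\|_p\ge cN^{1/p-1/2}$.
\end{proof}

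\section{Dunkl Poisson semigroup and Bellman function}

For Schwartz functions $f,g$ we write $u=P_tf$ and $v=P_tg$. They are annihilated by $\cL=\partial_t^2+\Delta_k$. If $f$ is scalar and $g$ is $\R^N$-valued, Plancherel's theorem gives (cf.\ \cite[Section 3]{H})
\begin{equation}\label{eq:dual}
\Big|\int\sum_jR_jf\,g_j\Big|=4\Big|\iint t\,\nabla_ku\cdot\partial_tv\Big|=4\Big|\iint t\,\partial_tu\,\dv_kv\Big|.
\end{equation}

\begin{lemma}\label{lem:green}
Let $\Phi,\Xi\ge0$, and suppose that $\iint\Xi\varphi\le\iint\Phi\,\cL\varphi$ for all nonnegative $\varphi\in C_c^\infty(\R^N\times(0,\infty))$. Then $\iint t\,\Xi\le4\sup_t\int\Phi(\cdot,t)$.
\end{lemma}

\begin{proof}
Take $\varphi=\eta(t)\zeta(x/n)$ with a radial cut-off $\zeta$, and let $n\to\infty$. Since $\|\Delta_k(\zeta(\cdot/n))\|_\infty=O(n^{-2})$, we get $\iint\eta\,\Xi\le\|\eta''\|_{L^1}\sup_t\int\Phi(\cdot,t)$. Now let $\eta(t)\to t$ along smoothed tent functions with $\|\eta''\|_{L^1}\le4$, and use Fatou's lemma.
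\end{proof}

The next proposition is essentially contained in \cite{H}.

\begin{proposition}\label{prop:bell}
Let $p\ge2$, and let $f,g$ be Schwartz functions with values in Euclidean spaces and $\|f\|_p=\|g\|_q=1$. Then
\[
\iint t\big(|v|^{2-q}\Gamma(u)+|v|^{q-2}|\nabla_{x,t}v|^2\big)\le Cp .
\]
In particular, $\iint t\,\Gamma(u)^{1/2}|\partial_tv|\le Cp$.
\end{proposition}

Here the second summand is read as $0$ on $\{v=0\}$, where $\nabla_{x,t}v=0$ a.e.

\begin{proof}
The Nazarov--Treil function $B$ is continuous, and $0\le B(\eta,\zeta)\le|\eta|^p+|\zeta|^q$. With $\tau(\eta,\zeta)=|\zeta|^{2-q}$, its mollifications $B_\kappa=B\star\phi_\kappa$ satisfy
\[
\Hess B_\kappa[(\omega_1,\omega_2)]\ge\frac1{16p}\big((\tau\star\phi_\kappa)|\omega_1|^2+(\tau^{-1}\star\phi_\kappa)|\omega_2|^2\big);
\]
see \cite{NT,DV} and \cite[Section 4 and Appendix]{H}. Let $z=(u,v)$. As in \cite[Section 4]{H}, \eqref{eq:lap} and Taylor's formula give
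\begin{align*}
\cL(B_\kappa(z))&=\Hess B_\kappa(z)[\partial_tz]+\sum_j\Hess B_\kappa(z)[\partial_jz]\\
&\quad+\sum_{\alpha\in R}\frac{k(\alpha)}{\alpha(x)^2}\int_0^1\theta\Hess B_\kappa\big(\theta z+(1-\theta)z\circ\sigma_\alpha\big)[z-z\circ\sigma_\alpha]\,d\theta .
\end{align*}
For any vectors $\zeta,\zeta'$ there is $\theta_0\in[0,1]$ with $|\theta\zeta+(1-\theta)\zeta'|\ge|\theta-\theta_0||\zeta|$ for all $\theta\in[0,1]$. Hence $\int_0^1\theta|\theta\zeta+(1-\theta)\zeta'|^{2-q}d\theta\ge c|\zeta|^{2-q}$, and so
\[
\cL(B_\kappa(z))\ge\frac cp\big((\tau\star\phi_\kappa)(z)\,\Gamma(u)+(\tau^{-1}\star\phi_\kappa)(z)\,|\nabla_{x,t}v|^2\big).
\]
Test this against $\varphi\ge0$, let $\kappa\to0$ by Fatou's lemma, and apply Lemma~\ref{lem:green} with $\Phi=B(z)$.
\end{proof}

\begin{definition}
A $G$-invariant function $V:\R^N\to(0,\infty]$ is \emph{$\delta$-admissible} if $V^{-1/2}$ is $\delta$-Lipschitz and $\int V\phi^2\le\int|\nabla\phi|^2$ for all invariant, compactly supported Lipschitz functions $\phi$.
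\end{definition}

\begin{lemma}\label{lem:pot}
Let $V$ be $\delta$-admissible, let $1<r<\infty$ and $r'=r/(r-1)$, and let $F\ge0$ be invariant with $\|F\|_r=1$. Then
\[
\iint V^{1/2}(P_tF)^r\le C\big(\sqrt{r'}+\sqrt\delta\,r'\big).
\]
\end{lemma}

\begin{proof}
It suffices to bound $\iint V^{1/2}Y^2$ for $Y=(P_{t+\varepsilon}F)^{r/2}$, uniformly in $\varepsilon>0$. The function $Y$ is invariant, positive, and smooth up to $t=0$. It satisfies $\int Y(\cdot,t)^2\le1$ and $\cL Y^2=\frac4{r'}|\nabla_{x,t}Y|^2$. By Lemma~\ref{lem:green} and admissibility (after a radial cut-off),
\begin{equation}\label{eq:Y}
\iint tVY^2\le\iint t|\nabla Y|^2\le r'.
\end{equation}
For $\kappa>0$ put $h=\kappa V^{-1/2}$ and $\psi=th/(t+h)$. Then
\[
0\le\psi\le t,\quad0\le\partial_t\psi\le1,\quad\partial_t^2\psi=-\frac{2h^2}{(t+h)^3},\quad|\nabla\psi|\le\delta tV^{1/2}.
\]
Multiply $\cL Y^2\ge0$ by $\psi\,\zeta(t/T)\zeta(|x|/n)$, where $\zeta$ is a cut-off equal to $1$ on $[0,1]$ and vanishing on $[2,\infty)$. Integrate by parts twice in $t$ and once in $x$. The boundary term at $t=0$ is at most $1$. The terms with derivatives of $\zeta(t/T)$ are at most $CT^{-1}\int_T^{2T}\!\int Y^2\le C$. The term with the gradient of $\zeta(|x|/n)$ tends to $0$ as $n\to\infty$, by \eqref{eq:Y}. Letting $n\to\infty$ and then $T\to\infty$, we obtain
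\[
\iint\frac{2h^2}{(t+h)^3}Y^2\le C+2\delta\iint tV^{1/2}Y|\nabla Y|\le C(1+\delta r').
\]
For $t\le h$ we have $V^{1/2}\le8\kappa h^2/(t+h)^3$, and for $t\ge h$ we have $V^{1/2}\le tV/\kappa$. Therefore $\iint V^{1/2}Y^2\le C\kappa(1+\delta r')+r'/\kappa$. Choose $\kappa^2=r'/(1+\delta r')$.
\end{proof}

\begin{corollary}\label{cor:pot}
Let $p\ge2$ and $\|f\|_p=\|g\|_q=1$, and let $V$ be $\delta$-admissible. If a function $E(x,t)$ satisfies $[E]_p\le CV^{1/2}[u]_p$ a.e., then
\[
\iint t\,|E|\,|\partial_tv|\le C\big(\sqrt p+\sqrt\delta\,p\big).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:dt}, H\"older's inequality on each orbit, and Minkowski's inequality, the integral is at most $C\iint V^{1/2}\,P_t[f]_p\,P_{t/2}[g]_q$. Apply H\"older's inequality again, and then Lemma~\ref{lem:pot} with $r=p$ and $r=q$.
\end{proof}

\section{Hardy inequalities}

\subsection{Depth of a root}
Let $\cO\subset R$ be a $G$-orbit, let $k$ be the multiplicity on it, and put $\cO_+=\cO\cap R_+$. A prime denotes the orthogonal projection onto the span of the irreducible component containing $\cO$. Each component consists of at most two orbits. By the classification of finite reflection groups, one of the following cases occurs. In each case we define the \emph{depth} of $\alpha\in\cO$ at a regular point $x$, and functions $W_r$.
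\begin{enumerate}[(a)]
\item The rank of the component is at least $3$, and in suitable coordinates $\cO=\{e_j-e_l\}$ or $\cO=\{\pm e_j\pm e_l\}$, $1\le j\ne l\le n$. Put $y_j=x_j$ or $y_j=|x_j|$, respectively, and let $y_{(1)}<\dots<y_{(n)}$ be the increasing rearrangement. If $y_j=y_{(a)}$ and $y_l=y_{(a')}$, the depth is $|a-a'|$. For $r<n$,
\[
W_r=\sum_{a=1}^{n-r}\big(y_{(a+r)}-y_{(a)}\big)^{-2}.
\]
\item The rank is $2$, and $\cO$ has $m$ equally spaced walls. The depth is $\lceil m\vartheta/\pi\rceil$, where $\vartheta\in(0,\pi/2]$ is the angle between $x'$ and the wall of $\alpha$. We put $W_1=\sum_{\alpha\in\cO_+}\alpha(x)^{-2}$, and $W_r=m^2r^{-2}|x'|^{-2}$ for $2\le r\le m$.
\item Either $\cO=\{\pm\sqrt2e_j\}$, or the component is exceptional and $|\cO|\le240$. The depth is $1$, and $W_1=\sum_{\alpha\in\cO_+}\alpha(x)^{-2}$.
\end{enumerate}
We consider only those $r\in\{1,2,4,\dots\}$ for which $W_r$ has been defined; they satisfy $r\le|\cO|$. Let $\cO_r(x)$ be the set of $\alpha\in\cO_+$ whose depth lies in $[r,2r)$. These sets partition $\cO_+$. Up to signs, $\cO_r(\sigma x)=\sigma\cO_r(x)$ for $\sigma\in G$. Moreover,
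\begin{equation}\label{eq:block}
\sum_{\alpha\in\cO_r(x)}\langle\alpha,\xi\rangle^2\le Cr|\xi'|^2,\qquad\sum_{\alpha\in\cO_r(x)}\frac1{\alpha(x)^2}\le CrW_r(x).
\end{equation}
Indeed, in case (a) each index occurs in at most $4r$ roots of $\cO_r(x)$, and $|\alpha(x)|\ge|y_j-y_l|$. In case (b) each depth occurs at most twice, and $|\alpha(x)|=\sqrt2|x'|\sin\vartheta$. Case (c) is clear.

The map $(s_i)\mapsto(\sum s_i^{-2})^{-1/2}$ has nonnegative partial derivatives with sum at most $1$. Hence
\begin{equation}\label{eq:lip}
\text{if all }V_i^{-1/2}\text{ are $\delta$-Lipschitz, then so is }\Big(\sum V_i\Big)^{-1/2}.
\end{equation}
In particular, the invariant functions $W_r^{-1/2}$ are $C$-Lipschitz.

\subsection{The inequality}
Cases (b) and (c) of the next proposition are standard (cf.\ \cite{V}). The point is case (a) with small $k$.

\begin{proposition}\label{prop:hardy}
There is an absolute constant $M\ge2$ such that, if $kr\ge M$, then
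\[
k^2r^2\int W_r\phi^2\le C\int|(\nabla\phi)'|^2
\]
for all invariant, compactly supported Lipschitz functions $\phi$.
\end{proposition}

\begin{proof}
Fixing the other variables, we may assume that $R$ is irreducible and spans the space. For $\cO=\{e_j-e_l\}$ we may work in $\R^n$ instead: multiply $\phi$ by a bump function of $\varepsilon\sum x_j$ and let $\varepsilon\to0$. We may also assume that $\phi$ vanishes near $\{W_r=\infty\}$. Indeed, on bounded parts of $\{W_r^{-1/2}\le2\varepsilon\}$ the density of $dw$ is $O(\varepsilon^{2kr})$. So the gradient of a cut-off in the variable $W_r^{-1/2}/\varepsilon$ contributes $O(\varepsilon^{2kr-2})$, which tends to $0$.

\smallskip\noindent\textbf{Cases (b) and (c).}
For a vector field $U$, expanding $\int|\nabla\phi+\phi U|^2\ge0$ gives
\[
\int|\nabla\phi|^2\ge\int\big(\dv U+2b\cdot U-|U|^2\big)\phi^2.
\]
If $r=1$, take $U=k\sum_{\alpha\in\cO_+}\alpha/\alpha(x)$. By \eqref{eq:b} and its polarization, the bracket equals $2k(k-1)W_1\ge k^2W_1$. If $r\ge2$, take $U=km\,x/|x|^2$. Since $\dv U=0$ and $b\cdot x\ge km$, the bracket is at least $k^2r^2W_r$.

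\smallskip\noindent\textbf{Case (a).}
Fix $1\le a_0\le\min(r,n-r)$. Let $z_i=y_{(a_0+ir)}$ for all $i\ge0$ with $a_0+ir\le n$, and put $\ell_i=z_i-z_{i-1}$ and $\Sigma=\sum_{i\ge1}\ell_i^{-2}$. The sum of $\Sigma$ over $a_0$ is $W_r$, so it suffices to prove
\begin{equation}\label{eq:Sigma}
k^2r^3\int\Sigma\phi^2\le C\int|\nabla\phi|^2.
\end{equation}
The points $z_i$ divide the line into cells, each containing at most $r+1$ of the $y_j$. Let $\theta$ be the continuous function with $\theta(z_i)=i$ that is affine on the bounded cells and constant on the two unbounded ones. Put $\theta_j(x)=\theta(y_j)$ and $\theta_{jl}=\theta_j-\theta_l$. For independent standard Gaussian variables $\xi_j$ define
\[
\chi(x)=\exp\Big(\mathrm i\sum_j\xi_j\theta_j(x)\Big).
\]
A reflection in a root $e_j\pm e_l$ of $\cO$ multiplies $\chi$ by $e^{-\mathrm i(\xi_j-\xi_l)\theta_{jl}}$. The remaining reflections, which are the sign changes in type $B_n$, fix $\chi$. Applying \eqref{eq:energy} and $D=\nabla_k-\nabla$ to the Lipschitz function $\phi\chi$, we get
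\begin{equation}\label{eq:chi}
\int\phi^2|D\chi|^2\le4\int|\nabla\phi|^2+4\int\phi^2\,\Gamma(\chi).
\end{equation}

We first bound $\E\Gamma(\chi)$. If $z_{i-1}<y_j<z_i$, then $|\nabla\theta_j|^2\le3\ell_i^{-2}$, and for the other $j$ the gradient vanishes. Hence
\[
\E\Gamma(\chi)\le3r\Sigma+8k\sum_{j<l}\frac{\min(1,\theta_{jl}^2)}{(y_j-y_l)^2}.
\]
The slope of $\theta$ on the $i$th bounded cell is $1/\ell_i$, so pairs in equal or adjacent cells contribute at most $Cr^2\Sigma$ to the last sum. By convexity, pairs separated by exactly $d\ge1$ cells contribute at most
\[
Cr^2\sum_i(\ell_{i+1}+\dots+\ell_{i+d})^{-2}\le Cr^2d^{-2}\Sigma.
\]
Since $kr\ge1$, we conclude that $\E\Gamma(\chi)\le Ckr^2\Sigma$.

Next, the $j$th component of $D\chi$ satisfies
\[
\overline\chi\,D_j\chi=\pm k\sum_{l\ne j}c_{jl}\,\frac{1-e^{-\mathrm i(\xi_j-\xi_l)\theta_{jl}}}{y_j-y_l},
\]
where $c_{jl}=1$ or $c_{jl}=2y_j/(y_j+y_l)$, respectively, and the sign does not depend on $\xi$. Therefore
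\[
\big(\E|D_j\chi|^2\big)^{1/2}\ge\big|\E\,\xi_j\overline\chi D_j\chi\big|=k\sum_{l\ne j}c_{jl}\,\frac{\theta_{jl}}{y_j-y_l}\,e^{-\theta_{jl}^2}.
\]
All the summands are nonnegative. Let $y_j$ be the $s$th point in $(z_{i-1},z_i]$, where $1\le s\le r$. Each of the $s$ points $y_l\in[z_{i-1},y_j)$ contributes at least $1/(e\ell_i)$. Thus $\E|D\chi|^2\ge ck^2r^3\Sigma$.

Take expectations in \eqref{eq:chi}. If $M$ is large, the last term is absorbed by the left-hand side, and \eqref{eq:Sigma} follows.
\end{proof}

\section{Proofs of Theorems~\ref{teo:large} and~\ref{teo:main}}

\subsection{Upper estimate of $\cN_p(K)$}

\begin{proof}[Proof of the upper bound in Theorem~\ref{teo:large}]
Let $f,g$ be Schwartz functions with $\|f\|_p=\|g\|_q=1$. Let $D_{\cO,r}u(x)$ be the part of the sum $Du(x)$ over $\alpha\in\cO_r(x)$. Write $D=\sum_{i\ge0}D^{(i)}$, where $D^{(0)}$ collects the pairs $(\cO,r)$ with $kr<M$, and $D^{(i)}$, $i\ge1$, collects those with $2^{i-1}M\le kr<2^iM$. As $kr\le K$, only $i\le\log_2K$ occur.

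Distinct components are orthogonal, and each has at most two orbits. So \eqref{eq:block} shows that $\sum k(\alpha)\langle\alpha,\xi\rangle^2\le CM|\xi|^2$, where the sum runs over the roots occurring in $D^{(0)}u(x)$. By the Cauchy--Schwarz inequality, $|\nabla u+D^{(0)}u|\le C\Gamma(u)^{1/2}$. Proposition~\ref{prop:bell} gives
\[
\iint t\,|\nabla u+D^{(0)}u|\,|\partial_tv|\le Cp .
\]

Now let $i\ge1$. By the first inequality in \eqref{eq:block}, for $\sigma\in G$,
\[
|D_{\cO,r}u(\sigma x)|^2\le Ck^2r\sum_{\alpha\in\cO_r(x)}\frac{|u(\sigma x)-u(\sigma\sigma_\alpha x)|^2}{\alpha(x)^2}.
\]
Each orbit occurs in $D^{(i)}$ at most once, so $|D^{(i)}u|^2\le2\sum|D_{\cO,r}u|^2$. The triangle inequality in $\ell^{p/2}(G)$ and the second inequality in \eqref{eq:block} give
\[
[D^{(i)}u]_p^2\le CV_i\,[u]_p^2,\qquad V_i=c_0\sum k^2r^2W_r ,
\]
where the sum runs over the pairs in $D^{(i)}$. If $c_0$ is a small absolute constant, Proposition~\ref{prop:hardy} and \eqref{eq:lip} show that $V_i$ is $C2^{-i}$-admissible. By \eqref{eq:dual} and Corollary~\ref{cor:pot},
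\[
\|\cR\|_p\le Cp+C\sum_{1\le i\le\log_2K}\big(\sqrt p+2^{-i/2}p\big)\le C\big(p+\sqrt p\log K\big).\qedhere
\]
\end{proof}

\subsection{An operator on the symmetric group}
Let $S_N$ be the group of permutations of the \emph{sites} $0,\dots,N-1$. For a function $F$ on a finite set on which $S_N$ acts, put
\[
\cG_aF(\omega)=\sum_{a'\ne a}\frac{F((a\,a')\omega)}{a-a'},\qquad\cG F=\Big(\sum_a|\cG_aF|^2\Big)^{1/2}.
\]
Let $\|\cG\|_p$ be the norm of $\cG$ on $\ell^p(S_N)$. It dominates the norm on $\ell^p$ of any such set: apply $\cG$ to $\pi\mapsto F(\pi\omega)$ and sum the $p$th powers over $\omega$.

\begin{proposition}\label{prop:perm}
There is an absolute constant $C_1$ with the following property. If $\nu\ge C_1$ is an integer, $N=2^{\nu(\nu+1)}$, and $p\ge C_1\nu$, then $\|\cG\|_p\ge c\sqrt N\log N$.
\end{proposition}

\begin{proof}
Let $L$ be a large power of $2$, to be fixed below. Let $Q=2^\nu\ge L^3$, so that $N=Q^{\nu+1}$. Write $\langle a\rangle_j=\lfloor a/Q^j\rfloor$, and let $\mathcal A$ be the set of sites divisible by $L$. Give the site $a$ the \emph{colour}
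\[
\eta(a)=(\langle a\rangle_j\bmod L)_{j=1}^\nu\in\mathbb Z_L^\nu .
\]
The group $S_N$ acts on the colourings $\omega\in(\mathbb Z_L^\nu)^N$ by permuting the sites. Let $\mu$ be the law of the random colouring in which, independently for each $a$, the colour $\omega_a$ is $\eta(a)$ with probability $1-1/L$ and is uniformly distributed otherwise. Every colour has probability at least $L^{-\nu-1}$ at every site. So if $p\ge2(\nu+1)\log_2L$, then
\begin{equation}\label{eq:ratio}
\frac12\le\Big(\frac{\mu((a\,a')\omega)}{\mu(\omega)}\Big)^{1/p}\le2 .
\end{equation}

For distinct colours let $J(\cdot,\cdot)$ be the largest index at which they differ. Put $\varepsilon_a=1$ for $a\in\mathcal A$ and $\varepsilon_a=-1$ otherwise, and define
\[
m(\omega)=\sum_{a:\ \omega_a\ne\eta(a)}\varepsilon_a\,\langle a\rangle_{J(\omega_a,\eta(a))}\ \bmod Q .
\]
For $z\in\mathbb Z_Q$ let $\Psi(z)$ be the sign of the representative of $z$ in $(-Q/2,Q/2]$. Our test functions are
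\[
F_z(\omega)=\Psi(m(\omega)-z)\,\mu(\omega)^{1/p},\qquad\|F_z\|_p\le1 .
\]

Choose independently $\omega$ with law $\mu$, a uniform $a\in\mathcal A$, and $d\in\{\pm1,\dots,\pm N\}$ with probability $1/(2h|d|)$, where $h=\sum_{d=1}^N1/d\ge\log N$. Put $a'=a+d$. Call the outcome \emph{good} if, for some $1\le j\le\nu$,
\begin{enumerate}[(i)]
\item $Q^j\le|d|\le Q^{j+1}/L$;
\item $\langle a'\rangle_{j+1}=\langle a\rangle_{j+1}$, so that $a'$ is a site;
\item $\langle a'\rangle_j\not\equiv\langle a\rangle_j\pmod L$;
\item $a'\notin\mathcal A$, $\omega_a=\eta(a)$, and $\omega_{a'}=\eta(a')$.
\end{enumerate}
Condition (i) fails with probability at most $C(\log Q+\nu\log L)/h\le C\nu^{-1}\log L$. Given $d$ satisfying (i), condition (ii) fails for at most a fraction $2/L$ of $\mathcal A$. If (i) holds and (iii) fails, then $\langle a'\rangle_j-\langle a\rangle_j=\pm Ls$ with $1\le s\le Q$. For given $a,j,s$ there are at most $2Q^j$ such $a'$, and they have $|d|\ge(Ls-1)Q^j$. So this event has probability at most $C\nu\log Q/(Lh)\le C/L$. Condition (iv) excludes probability at most $3/L$. Fixing $L$, and then $C_1$, large enough, we make the outcome good with probability at least $9/10$.

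For a good outcome, $J(\eta(a),\eta(a'))=j$ and
\[
m((a\,a')\omega)-m(\omega)\equiv\langle a\rangle_j-\langle a'\rangle_j\pmod Q.
\]
The integer on the right has the sign of $a-a'$, and its modulus is at most $Q/L+1<Q/2$. Together with \eqref{eq:ratio}, this gives
\[
\sum_\omega\mu(\omega)^{1/q}\sum_{a\in\mathcal A}(\cG_aF_{m(\omega)})(\omega)\ge\frac NL\cdot2h\Big(\frac9{10}\cdot\frac12-\frac1{10}\cdot2\Big)\ge\frac{N\log N}{2L}.
\]
By the Cauchy--Schwarz and H\"older inequalities, the left-hand side is at most
\[
\sqrt N\Big(\sum_{z\in\mathbb Z_Q}\|\cG F_z\|_p^p\Big)^{1/p}\le\sqrt N\,Q^{1/p}\|\cG\|_p\le2\sqrt N\,\|\cG\|_p .\qedhere
\]
\end{proof}

\subsection{Lower estimate of $\cN_p(K)$}

\begin{proof}[Proof of the lower bound in Theorem~\ref{teo:large}]
The classical Hilbert transform shows that $\cN_p(K)\ge cp$. So we may assume that $p\le\log^2K$ and that $\min(p,\sqrt{\log K})$ exceeds a large absolute constant. Put $\nu=\lfloor c_1\min(p,\sqrt{\log K})\rfloor$ and $N=2^{\nu(\nu+1)}$, where $c_1$ is so small that $p\ge C_1\nu$ and $N\le K^{1/4}$. Take $R=\{e_j-e_l\}\subset\R^N$ and $k\equiv\sqrt K$. Then $\sum_{\alpha\in R}k(\alpha)\le K$ and $p\le Ck/\sqrt N$.

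By Proposition~\ref{prop:perm} there is $F\ne0$ on $S_N$ with $\|\cG F\|_p\ge c\sqrt N\nu^2\|F\|_p$. Write a regular point as $x_j=y_{\pi(j)}$, where $y_0<\dots<y_{N-1}$ and $\pi\in S_N$. Fix a nonzero $\phi\in C_c^\infty(-\frac14,\frac14)$, and define
\[
u(x)=F(\pi)\,\varphi(y)\,w(y)^{-1/p},\qquad\varphi(y)=\prod_a\phi(y_a-a).
\]
Then $u\in C_c^\infty(\R^N)$ and $\|u\|_p=\|F\|_p\|\varphi\|_{L^p(dy)}$. We normalize both factors to be $1$. The functions $\partial_a\varphi$ and $\partial_a^2\varphi$ have $L^p(dy)$-norms at most $C$. On the support of $u$ we have $\sum_{\alpha\in R_+}\alpha(x)^{-2}\le CN$. By \eqref{eq:b}, $|b|^2\le Ck^2N$ there, and $\dv b=-|b|^2/k$. Moreover,
\[
w^{1/p}(\Delta+2b\cdot\nabla)(\varphi w^{-1/p})=\Delta\varphi+\Big(2-\frac4p\Big)b\cdot\nabla\varphi-\Big(\frac{4|b|^2}{pq}+\frac2p\dv b\Big)\varphi .
\]
The difference part of \eqref{eq:lap} has norm at most $CkN$. Consequently
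\[
\|\Delta_ku\|_p\le C\big(kN^{3/2}+k^2N/p\big)\le Ck^2N/p .
\]

On the other hand, with $a=\pi(j)$,
\[
T_ju=\partial_ju+b_ju-k\,\varphi\,w^{-1/p}\sum_{a'\ne a}\frac{F((a\,a')\pi)}{y_a-y_{a'}}.
\]
Since $p\ge2$, Minkowski's inequality gives $\|\nabla u+bu\|_p\le Ck\sqrt N$. On the support of $\varphi$ we have $|(y_a-y_{a'})^{-1}-(a-a')^{-1}|\le(a-a')^{-2}$. So replacing the last sum by $\cG_aF(\pi)$ changes the norm of the vector by at most $Ck\sqrt N$. Hence
\[
\|\nabla_ku\|_p\ge k\big(\|\cG F\|_p-C\sqrt N\big)\ge ck\sqrt N\nu^2 .
\]
By \eqref{eq:test}, $\|\cR\|_p\ge c\sqrt p\,\nu^2\ge c\sqrt p\,\min(p^2,\log K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:main}}

\begin{proof}
For $p\le2$, Theorem~\ref{teo:small} and $q-1\ge q/2$ give
\[
\frac{\cN_p(K)}{q-1}\le C\frac{\sqrt K}{\log K}\Big(1+\frac{\log K}q\Big)e^{-(\log K)/q}\le C\frac{\sqrt K}{\log K}.
\]
For $p\ge2$, Theorem~\ref{teo:large} gives $\cN_p(K)/(p-1)\le C\log K\le C\sqrt K/\log K$. For the lower bound take $q=\max(2,\log K)$ in Theorem~\ref{teo:small}.
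\end{proof}

\section{Quadratic means over orbits}

\begin{proof}[Proof of Theorem~\ref{teo:orbit}]
The case $p=2$ is Plancherel's theorem. The norms $\|[\,\cdot\,]_2\|_p$ and $\|[\,\cdot\,]_2\|_q$ are dual to each other. By the two formulas in \eqref{eq:dual}, it is therefore enough to prove
\begin{equation}\label{eq:goal}
\iint t\,|\mathcal Tu|\,|\partial_tv|\le Cp\qquad\text{for }p>2 .
\end{equation}
Here $\mathcal T$ is $\nabla_k$ or $\dv_k$, $u=P_tf$, $v=P_tg$, and $f,g$ are scalar or vector Schwartz functions, as appropriate, with $\|[f]_2\|_p=\|[g]_2\|_q=1$.

Let $\mathbf u=|G|^{-1/2}(u\circ\sigma)_{\sigma\in G}$, and define $\mathbf v$ in the same way. These are Poisson integrals to which Proposition~\ref{prop:bell} applies, and their lengths $[u]_2$ and $[v]_2$ are invariant. On invariant functions $\cL$ obeys the chain rule, so
\[
\cL|\mathbf u|^p\ge p|\mathbf u|^{p-2}\big(\Gamma(\mathbf u)+(p-2)|\nabla|\mathbf u||^2\big)\ge c\big(|\mathbf u|^{p-2}\Gamma(\mathbf u)+|\nabla|\mathbf u|^{p/2}|^2\big).
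\]
Put $Y=(|\mathbf u|^p+|\mathbf v|^q+\varepsilon)^{1/2}$ and $\omega=Y^{1-2/p}$. Then
\begin{gather*}
|\mathbf v|^{2-q}\le\omega^2\le|\mathbf u|^{p-2}+|\mathbf v|^{2-q}+\varepsilon^{1-2/p},\\
|\mathbf u|^2|\nabla\omega|^2\le|\nabla Y|^2\le|\nabla|\mathbf u|^{p/2}|^2+|\mathbf v|^{q-2}|\nabla\mathbf v|^2 .
\end{gather*}
Choose $\varepsilon>0$ with $\varepsilon^{1-2/p}\iint t\,\Gamma(u)\le1$. Lemma~\ref{lem:green}, Proposition~\ref{prop:bell}, and the invariance of $\omega$ give
\[
\iint t\big(\omega^2\Gamma(u)+|u|^2|\nabla\omega|^2+\omega^{-2}|\partial_tv|^2\big)\le Cp .
\]
Invariance also gives $|\omega\mathcal Tu-\mathcal T(\omega u)|\le|u||\nabla\omega|$ and $\Gamma(\omega u)\le2\omega^2\Gamma(u)+2|u|^2|\nabla\omega|^2$. Applying \eqref{eq:energy} to $\omega u$ for almost every $t$, we get $\iint t\,\omega^2|\mathcal Tu|^2\le Cp$. Now \eqref{eq:goal} follows from the Cauchy--Schwarz inequality.
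\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} B. Amri and M. Sifi, \emph{Riesz transforms for Dunkl transform}, Ann. Math. Blaise Pascal \textbf{19} (2012), 247--262.
\bibitem{BW} R. Ba\~nuelos and G. Wang, \emph{Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms}, Duke Math. J. \textbf{80} (1995), 575--600.
\bibitem{DW} F. D'Emilio and B. D. Wick, \emph{Martingale transforms and compensated Bellman estimates for Dunkl Riesz transforms}, arXiv:2609.12117.
\bibitem{DIPV} K. Domelevo, P. Ivanisvili, S. Petermichl, and A. Volberg, \emph{Dimension-free bounds for Riesz transforms on the Hamming cube via a Bellman function}, arXiv:2606.20289.
\bibitem{DV} O. Dragi\v cevi\'c and A. Volberg, \emph{Linear dimension-free estimates in the embedding theorem for Schr\"odinger operators}, J. London Math. Soc. \textbf{85} (2012), 191--222.
\bibitem{D} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.
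\bibitem{GY} L. Gallardo and M. Yor, \emph{A chaotic representation property of the multidimensional Dunkl processes}, Ann. Probab. \textbf{34} (2006), 1530--1549.
\bibitem{H} A. Hejna, \emph{Dimension-free $L^p$ estimates for vectors of Riesz transforms in the rational Dunkl setting}, arXiv:2110.15735.
\bibitem{MNSW} P. B. Miltersen, N. Nisan, S. Safra, and A. Wigderson, \emph{On data structures and asymmetric communication complexity}, J. Comput. System Sci. \textbf{57} (1998), 37--49.
\bibitem{M} S. Mukherjee, \emph{Dimension free weak-type endpoint estimates for the vectors of the Dunkl--Riesz transform}, arXiv:2609.08492.
\bibitem{NT} F. Nazarov and S. Treil, \emph{The hunt for a Bellman function}, St. Petersburg Math. J. \textbf{8} (1997), 721--824.
\bibitem{OSS} Y. Ouyang, D. Spector, and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.
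\bibitem{P} A. P. Polychronakos, \emph{Lattice integrable systems of Haldane--Shastry type}, Phys. Rev. Lett. \textbf{70} (1993), 2329--2331.
\bibitem{R} M. R\"osler, \emph{Dunkl operators: theory and applications}, Lecture Notes in Math. 1817, Springer, 2003, 93--135.
\bibitem{RV} M. R\"osler and M. Voit, \emph{Markov processes related with Dunkl operators}, Adv. in Appl. Math. \textbf{21} (1998), 575--643.
\bibitem{St1} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton Univ. Press, 1970.
\bibitem{St2} E. M. Stein, \emph{Some results in harmonic analysis in $\R^n$, for $n\to\infty$}, Bull. Amer. Math. Soc. \textbf{9} (1983), 71--73.
\bibitem{TX} S. Thangavelu and Y. Xu, \emph{Riesz transform and Riesz potentials for Dunkl transform}, J. Comput. Appl. Math. \textbf{199} (2007), 181--195.
\bibitem{V} A. Velicu, \emph{Hardy-type inequalities for Dunkl operators with applications to many-particle Hardy inequalities}, arXiv:1901.08866.
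\end{thebibliography}

\end{document}
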